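\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem*{Theorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bd}{\mathbf{d}}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\tr}{tr}

\title{Discriminants of complete intersections are big in large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for any degrees $2\le d<e$ and all large $n$, the discriminant is a big divisor on the parameter space of complete intersections of type $(d,e)$ in $\PP^n$. Hence a general such variety does not move in a complete family of smooth subvarieties of $\PP^n$. This answers three questions of Benoist in the negative. The same holds in every higher codimension, except possibly when the two largest degrees are $(2,3)$ or $(3,4)$. By contrast, the resultant of $n+1$ forms is rigid and extremal when one degree is large compared to the others.
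\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The singular hypersurfaces of degree $d\ge2$ in $\PP^n$ form an ample divisor in the space of all hypersurfaces, so every complete family of smooth ones is constant. The same argument applies to complete intersections whose equations have equal degrees. It breaks down for unequal degrees, because an equation is then defined only modulo those of lower degree.

Let $U^n_\bd$ be the variety of smooth complete intersections of multidegree $\bd=(d_1,\dots,d_c)$ in $\PP^n_\CC$. For $\bd=(d,e)$ with $d<e$, it is the complement of the \emph{discriminant divisor} $\Delta$ in the projective bundle $P^n_{d,e}$ of pairs $(F,\,G \bmod F)$. In \cite{Ben26}, Benoist shows that when $n=1$ and $d\ge2$ a sequence of flips allows $\Delta$ to be contracted, so that $U^1_{d,e}$ is covered by complete curves. For arbitrary $n$ he asks whether an open subset of $U^n_{d,e}$ is covered by complete curves, whether $\Delta$ lies on the boundary of the effective cone, and whether an open subset of $U^n_{d,e}$ has a projective compactification with boundary of codimension at least two \cite[Questions 1.5, 1.7, 1.8]{Ben26}. He also raises the possibility that $U^n_\bd$ is covered by complete curves whenever the $d_i$ are not all equal \cite[\S1.7]{Ben26}. Our main theorem gives negative answers to all of these. It is stated for a line bundle $L$, the \emph{discriminant bundle}, which is $\cO(\Delta)$ on $P^n_{d,e}$ (see \S\ref{sec-prelim}).

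\begin{Theorem}
Fix $2\le d_1\le\dots\le d_c$. If $c\ge3$, assume that $(d_{c-1},d_c)$ is neither $(2,3)$ nor $(3,4)$. For all sufficiently large $n$, the discriminant bundle is big and the regular functions on $U^n_\bd$ generate its function field. In particular, all complete curves in $U^n_\bd$ lie in one proper closed subset.
\end{Theorem}

These questions belong to the study of complete families of smooth subvarieties of projective space, for which see \cite{CR85} and \cite[p.~57]{HM98}. It was known that $\Delta$ is never ample \cite[Remarque 2.9]{Ben14}. The first two questions have positive answers for every $n$ when $d=1$ \cite[\S1.6]{Ben26}, so the hypothesis $d_1\ge2$ is necessary. Some hypothesis on $n$ is necessary too, in every codimension. We prove in Theorem \ref{thm-res} that for $c=n+1$, where the discriminant is the resultant, it is rigid and extremal as soon as the last degree is large. For $n=1$ this is contained in \cite[Theorem 1.3]{Ben26}.

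For most multidegrees (Theorem \ref{thm-morse}) we apply Demailly's holomorphic Morse inequalities to a natural metric on $L$. As in \cite{Dem11}, we estimate the Morse integral by reading it as an expectation. The curvature of $L$ is negative only where the equations of the ideal are unusually close to products of forms of lower degree. At a typical ideal it is positive, with normalized determinant at least $\exp(-Cn\log n)$. The other ideals have probability at most $\exp(-\eta n^{5/4})$, and the comparison of these two exponents proves the theorem.

This estimate is too coarse for the degrees $(2,3)$ and $(3,4)$. In codimension two we reach them by an algebraic argument (Theorem \ref{thm-consec}). It rests on the classical correspondence between complete intersections of type $(d,d+1)$ and hypersurfaces of degree $d+1$ with a point of multiplicity $d$.

\subsection*{Structure of the paper.} In \S\ref{sec-prelim} we describe the parameter spaces, estimate the degrees of the discriminant, and recall the tools we need. The main theorem is proved in \S\ref{sec-main}. In \S\ref{sec-small} we treat resultants and list the cases which remain open.

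\section{Preliminaries on complete intersections and big line bundles}
\label{sec-prelim}

\subsection*{Notation.} We work over $\CC$. Put $m=n+1$, and let $S_\delta$ be the space of forms of degree $\delta$ in $S=\CC[x_1,\dots,x_m]$. We fix $2\le d_1\le\dots\le d_c$ with $c\le m$. We write $e=d_c$ and $D=\{d_1,\dots,d_c\}$. The number of $d_i$ equal to $\delta$ is $q_\delta$, and $q=q_e$. The letters $C$ and $\eta$ denote positive constants which depend only on $\bd$ and may change from line to line. Asymptotic notation refers to $m\to\infty$ with $\bd$ fixed.

\subsection*{Parameter spaces and the discriminant.} Let $\cH$ be the variety of ideals $I\subset S$ generated by a regular sequence of forms of degrees $\bd$. For $\delta\in D$, let $J_\delta\subset I_\delta$ be the subspace spanned by multiples of the generators of degree less than $\delta$. Its dimension does not depend on $I$, and it is $O(m^{\delta-2})$ because $d_1\ge2$. Once the generators of lower degree are chosen, $I_\delta/J_\delta$ ranges over a dense open subset of the Grassmannian $\mathrm{Gr}(q_\delta,S_\delta/J_\delta)$. Thus $\cH$ is a tower of open subsets of Grassmann bundles, and is smooth and irreducible. The variety $U=U^n_\bd$ is the open subset of ideals which define a smooth subscheme of $\PP^n$. When $c=m$ this subscheme is empty and $U=\cH$.

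The tuples of forms which do not generate an ideal in $U$ are the zeros of an irreducible polynomial $\Disc$. By \cite[Th\'eor\`eme 1.3]{Ben12}, it is homogeneous in each equation of degree $\delta$, of degree
\begin{equation}\label{eq-deg}
a_\delta=\frac{d_1\cdots d_c}{\delta}\;h_{m-c}(d_1-1,\dots,d_c-1,\delta-1).
\end{equation}
Here $h_k$ is the complete homogeneous symmetric polynomial of degree $k$, which is written in \cite{Ben12} as a divided difference.

Choose a smooth projective compactification $\overline\cH$ of $\cH$ to which the subbundles $J_\delta\subset I_\delta\subset S_\delta\otimes\cO$ extend, and define the \emph{discriminant bundle}
\[
L=\bigotimes_{\delta\in D}\det(I_\delta/J_\delta)^{-a_\delta}.
\]
It is pulled back from a product of Grassmannians, so its bigness does not depend on the choice of $\overline\cH$. The polynomial $\Disc$ is unchanged when multiples of one equation are added to another, so it defines a nowhere vanishing section of $L|_U$. For $\bd=(d,e)$ with $d<e$ we take $\overline\cH=P^n_{d,e}$, and then $L=\cO(a_d,a_e)=\cO(\Delta)$. A polynomial of bidegree $(\alpha,\beta)$ in $(F,G)$ which is unchanged when multiples of $F$ are added to $G$ defines a section of $\cO(\alpha,\beta)$.

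\begin{lemma}\label{lem-deg}
For $\delta\in D$ with $\delta<e$,
\[
\frac{a_\delta}{a_e}\sim\frac{qe(e-1)}{\delta(e-\delta)}\cdot\frac1m .
\]
If $q=1$ and $e-1\in D$, then moreover $a_e/a_{e-1}\le (m-1+o(1))/e$.
\end{lemma}

\begin{proof}
Put $k=m-c$ and $g(z)=\prod_{d_i<e}\bigl(1-\frac{d_i-1}{e-1}z\bigr)^{-1}$. This power series has nonnegative coefficients and radius of convergence greater than $1$. Up to a factor independent of $\delta$, the number $a_\delta$ is the coefficient of $z^k$ in
\[
\frac{g(z)}{\delta\,(1-z)^q\bigl(1-\frac{\delta-1}{e-1}z\bigr)}.
\]
This coefficient is asymptotic to $\frac{g(1)(e-1)}{\delta(e-\delta)}\frac{k^{q-1}}{(q-1)!}$ for $\delta<e$, and to $\frac{g(1)}{e}\frac{k^q}{q!}$ for $\delta=e$. If $q=1$ and $e-1\in D$, the coefficient for $\delta=e-1$ is $g(1)$ up to an exponentially small error. The one for $\delta=e$ is at most $(k+1)g(1)/e$, and $k+1\le m-1$.
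\end{proof}

\subsection*{Big line bundles.} We use two standard criteria. The first is due to Demailly \cite{Dem85} and the second to Siu \cite[Theorem 2.2.15]{Laz04}.

\begin{lemma}\label{lem-big}
Let $X$ be a smooth projective variety of dimension $N$.
\begin{enumerate}
\item Let $\theta$ be the curvature form of a smooth Hermitian metric on a line bundle, and let $X(\le1)$ be the set where $\theta$ is nondegenerate with at most one negative eigenvalue. If $\int_{X(\le1)}\theta^N>0$, the line bundle is big.
\item If $A$ and $B$ are nef $\mathbb{Q}$-divisors with $A^N>N\,A^{N-1}\cdot B$, then $A-B$ is big. \qed
\end{enumerate}
\end{lemma}

All the geometric assertions of the introduction follow from bigness.

\begin{lemma}\label{lem-conseq}
Suppose that $L$ is big. Then $\cO(U)$ generates the function field of $U$, and the complete curves in $U$ lie in a proper closed subset. No dense open subset of $U$ has a projective compactification with boundary of codimension at least two.
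\end{lemma}

\begin{proof}
For some $k>0$ the sections of $L^k$ define a birational map. Dividing them by $\Disc^k$ gives a morphism from $U$ to an affine space which is birational onto its image. It contracts every complete curve, and it is quasi-finite on a dense open set. A smooth variety with a compactification as in the statement has only constant regular functions, as one sees by normalizing the compactification.
\end{proof}

\subsection*{The Hermitian product on forms.} Give $S$ the Hermitian product for which the monomials are orthogonal and $\|x^\alpha\|^2=\alpha!$. It is invariant under unitary changes of variables. The adjoint of multiplication by $P$ is the differential operator $P^*=\overline P(\partial)$. For $P\in S_\delta$ and $0\le s\le\delta$, set
\[
\nu_s(P)=\max\{|\langle AB,P\rangle| : A\in S_s,\ B\in S_{\delta-s},\ \|A\|=\|B\|=1\}.
\]
This is the operator norm of $A\mapsto A^*P$ on $S_s$, and $\nu_s(P)=\nu_{\delta-s}(P)$. The two identities below are well known (see \cite{Rez93,BD95}).

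\begin{lemma}\label{lem-fock}
For forms $P,Q,A,B$ with $\deg P=\delta$,
\begin{align}
\langle PA,QB\rangle&=\sum_\alpha\frac1{\alpha!}\bigl\langle(\partial^\alpha Q)^*A,\,(\partial^\alpha P)^*B\bigr\rangle,\label{eq-leib}\\
\sum_{|\alpha|=s}\frac1{\alpha!}\|\partial^\alpha P\|^2&=\binom\delta s\|P\|^2,\label{eq-euler}\\
\sum_{|\alpha|=s}\frac1{\alpha!}\|(\partial^\alpha P)^*A\|^2&\le\binom{\deg A}{\delta-s}\nu_s(P)^2\|A\|^2.\label{eq-contr}
\end{align}
\end{lemma}

\begin{proof}
The first formula is the Leibniz rule for $P^*(QB)$, and the second can be checked on monomials. Let $\gamma$ run over the multi-indices with $|\gamma|=\deg A-\delta+s$. The left side of \eqref{eq-contr} equals
\[
\sum_{\alpha,\gamma}\frac{|\langle\partial^\gamma A,\partial^\alpha P\rangle|^2}{\alpha!\,\gamma!}
=\sum_\gamma\frac{\|(\partial^\gamma A)^*P\|^2}{\gamma!}
\le\nu_s(P)^2\sum_\gamma\frac{\|\partial^\gamma A\|^2}{\gamma!},
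\]
and we conclude by \eqref{eq-euler}.
\end{proof}

By \eqref{eq-euler}, the map $A\mapsto A^*P$ on $S_s$ has squared Hilbert--Schmidt norm $\binom\delta s\|P\|^2$. In particular $\|AB\|\le C\|A\|\|B\|$ whenever $\deg AB\le e$.

\section{Main theorem}
\label{sec-main}

By Lemma \ref{lem-conseq}, the main theorem is the union of Theorems \ref{thm-consec} and \ref{thm-morse}. We start with $\bd=(d,e)$ and $e=d+1$. To a pair $(F,G)$ we attach the form $W=G+x_0F$ in the $m+1$ variables $x_0,\dots,x_m$. It has multiplicity $d$ at $p_0=(1,0,\dots,0)$, with tangent cone $F$. If $F=G=0$ is a smooth complete intersection, then $p_0$ is the only singular point of $W=0$. The following lemma says that $W$ is stable, with a margin that is polynomial in $1/m$.

\begin{lemma}\label{lem-stable}
Let $m\ge2d$, and suppose that $F=0$ and $F=G=0$ are smooth of codimension one and two. Give linear coordinates $y_0,\dots,y_m$ weights $\mu_0\le\dots\le\mu_m$ with sum zero, and put $\|\mu\|=\max|\mu_i|$. Then $W$ contains a monomial of weight at most $-\|\mu\|/(2m^2)$.
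\end{lemma}

\begin{proof}
Let $\lambda\ge0$ be such that all monomials of $W$ have weight at least $-\lambda$. It suffices to show that $\|\mu\|\le2m^2\lambda$. Let $r$ be the largest index with $y_r(p_0)\neq0$. Subtracting multiples of $y_r$ from the $y_i$ with $i<r$ does not change the least weight in $W$, so we may assume that $p_0$ is the $r$th coordinate point. Then $W=G'+y_rF'$, where $F'$ and $G'$ do not involve $y_r$ and $F'$ is smooth. A smooth form is semistable, so $F'$ contains a monomial of weight at most $-d\mu_r/m$. Hence $\mu_r(1-d/m)\ge-\lambda$, and $\mu_r\ge-2\lambda$.

Put $\sigma_j=\mu_j+\mu_{m-j}$ and let $j\le m/2$. If $\mu_j\ge-2\lambda$, then $\sigma_j\ge-4\lambda$. Otherwise $j<r$, so the $j$-plane $y_{j+1}=\dots=y_m=0$ contains no singular point of $W=0$. At least $j+1$ partial derivatives of $W$ are therefore nonzero on this plane, and one of them has index at most $m-j$. This gives $d\mu_j+\mu_{m-j}\ge-\lambda$, whence $\sigma_j\ge|\mu_j|-\lambda$.

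Thus every $\sigma_j$ is at least $-4\lambda$. Since $\sum_{j=0}^m\sigma_j=0$ and $\sigma_0=\sigma_m$, we get $\sigma_0\le2(m-1)\lambda$. In both of the cases above it follows that $|\mu_0|\le2m\lambda$. Finally $\mu_m\le m|\mu_0|$.
\end{proof}

\begin{theorem}\label{thm-consec}
For $d\ge2$ and all sufficiently large $n$, the divisor $\Delta$ is big on $P^n_{d,d+1}$.
\end{theorem}

\begin{proof}
Let $Z\subset\PP(\CC[x_0,\dots,x_m]_e)\times\PP^m$ be the variety of pairs $(W,p)$ with $\partial_p^2W=0$, where $\partial_p$ is the derivative in the direction $p$. It is a projective bundle over $\PP^m$, and its fiber over $p_0$ consists of the forms $G+x_0F$. It is also a complete intersection of $M=\binom{m+e-2}{m}\ge m+1$ divisors of type $(1,2)$. With $N=\dim Z=O(m^e)$, we find
\[
\frac{\cO(1,0)^N}{\cO(1,0)^{N-1}\cdot\cO(0,1)}=\frac{2^m\binom Mm}{2^{m-1}\binom M{m-1}}\ge\frac4m .
\]
By Lemma \ref{lem-big}(2) there are positive integers $j,k$ with $j/k=1/(mN)$ such that $E=H^0(Z,\cO(k,-j))$ is nonzero.

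We next produce an $\mathrm{SL}_{m+1}$-invariant section. Evaluation at a general point $(W,p)$ of the cone over $Z$ gives a nonzero vector $v\in E^\vee$. Consider a one-parameter subgroup with weights $\mu$. The weight of an eigenvector in $E$ lies between the weights of $\cO(k,-j)$ at the two limit points of a general orbit, so its absolute value is at most $(ek+j)\|\mu\|$. Put $k'=2m^2(ek+j)$. By Lemma \ref{lem-stable}, the vector $W^{\otimes k'}\otimes v$ has a nonzero component of weight at most $0$. By the Hilbert--Mumford criterion, some invariant homogeneous polynomial of positive degree does not vanish at this vector. Pulling it back to $Z$ gives a nonzero invariant section of $\cO(b,-b')$, where
\[
b'/b=j/(k+k')\ge m^{-C}.
\]

Its restriction to the fiber over $p_0$ is a nonzero polynomial $\Psi(F,G)$ of total degree $b$. Invariance under $x_0\mapsto x_0+\ell(x_1,\dots,x_m)$ shows that $\Psi$ depends on $G$ only modulo $F$. Invariance under $\mathrm{diag}(t^m,t^{-1},\dots,t^{-1})$ shows that $\Psi(t^{d-m}F,t^eG)=t^{mb'}\Psi(F,G)$. So $\Psi$ has a bidegree $(\alpha,\beta)$, determined by $\alpha+\beta=b$ and $e\beta-(m-d)\alpha=mb'$. Hence $\cO(\alpha,\beta)$ is effective on $P^n_{d,e}$, with $\beta>0$ and
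\[
\frac\alpha\beta\le\frac e{m-d}-\frac{b'}b\le\frac e{m-d}-m^{-C}.
\]
On the other hand, with $\rho=(d-1)/d$, formula \eqref{eq-deg} gives
\[
\frac{a_d}{a_e}=\frac{e\sum_{i=0}^{m-2}(i+1)\rho^i}{d\sum_{i=0}^{m-2}(m-1-i)\rho^i}=\frac e{m-d}+O(\rho^m).
\]
For large $m$ we have $a_d/a_e>\alpha/\beta$. Then $\Delta$ is a positive combination of $\cO(\alpha,\beta)$ and an ample class $\cO(a,1)$ with $a\gg0$, so it is big.
\end{proof}

We now return to an arbitrary multidegree, and describe the curvature of $L$ in terms of well-chosen generators.

\begin{definition}\label{def-reduced}
Generators $F_1,\dots,F_c$ of $I\in\cH$ form a \emph{reduced basis} if, for each $\delta\in D$, those of degree $\delta$ are an orthonormal basis of $I_\delta\cap J_\delta^\perp$. Let $K=K(I)$ be the least number $K\ge1$ such that every $P\in J_\delta$, for $\delta\in D$, can be written as
\begin{equation}\label{eq-rep}
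P=\sum_{d_i<\delta}A_iF_i
\end{equation}
with $A_i\in S_{\delta-d_i}$ and $\sum\|A_i\|^2\le K^2\|P\|^2$.
\end{definition}

Two reduced bases differ by unitary matrices, so $K$ does not depend on the choice. A reduced basis satisfies $F_i^*F_j=0$ for $i\ne j$.

We put on $\cH$ the law of the ideal generated by independent standard complex Gaussian vectors $\Phi_i\in S_{d_i}$. Projection to $J_\delta^\perp$ and the Gram--Schmidt process turn the $\Phi_i$ into a reduced basis. Conditionally on the generators of lower degree, its members of degree $\delta$ are a uniformly distributed orthonormal frame in $J_\delta^\perp$.

Let $v$ be a tangent vector to $\cH$ at $I$. Differentiating the subspaces $I_\delta$ and $J_\delta$ along $v$ gives linear maps $\sigma_v\colon I_\delta\to I_\delta^\perp$ and $\tau_v\colon J_\delta\to J_\delta^\perp$. Put
\[
\dot F_i=\sigma_v(F_i),\qquad \omega(v)=\sum_ia_{d_i}\|\dot F_i\|^2 .
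\]
The tower structure of $\cH$ shows that $v\mapsto(\dot F_i)_i$ is an isomorphism onto $\bigoplus_iI_{d_i}^\perp$. Thus $\omega$ is a Hermitian metric on $\cH$. We identify Hermitian forms with $(1,1)$-forms.

\begin{lemma}\label{lem-curv}
The volume form of $\omega$ is a constant multiple of the probability measure on $\cH$. For the metric on $L$ induced by the Hermitian products on the $S_\delta$, the curvature on $\cH$ is, up to a positive constant,
\[
\theta=\omega-\sum_ja_{d_j}\beta_j,\qquad
\beta_j(v)=\max_{P\in J_{d_j},\ \|P\|\le1}\Bigl|\sum_{d_i<d_j}\langle A_i,\dot F_i^*F_j\rangle\Bigr|^2,
\]
where $P=\sum A_iF_i$ is any expression as in \eqref{eq-rep}. The form $\sum a_{d_j}\beta_j$ is represented with respect to $\omega$ by an operator $T\ge0$, and $\tr T\le CmK^2$.
\end{lemma}

\begin{proof}
At the stage of the tower where $I_\delta$ is chosen, the terms of $\omega$ with $d_i<\delta$ are pulled back from the base. The sum of the terms with $d_i=\delta$ has rank equal to the dimension of the fiber, and it restricts to a fixed multiple of the standard metric of the Grassmannian. The first assertion follows from Fubini's theorem.

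The curvatures of $\det I_\delta^{-1}$ and $\det J_\delta^{-1}$ are pullbacks of Pl\"ucker forms. Their values on $v$ are the squared Hilbert--Schmidt norms of $\sigma_v$ and $\tau_v$. Now $J_\delta^\perp$ is the orthogonal sum of $I_\delta^\perp$ and the span of the $F_j$ of degree $\delta$, and the $I_\delta^\perp$-component of $\tau_v$ is $\sigma_v|_{J_\delta}$. Therefore
\[
\|\sigma_v\|^2-\|\tau_v\|^2=\sum_{d_j=\delta}\Bigl(\|\dot F_j\|^2-\max_{P\in J_\delta,\ \|P\|\le1}|\langle\tau_vP,F_j\rangle|^2\Bigr).
\]
Along an arc with tangent $v$, extend each $F_i$ to a section of $I_{d_i}$ with derivative $\dot F_i$. Differentiating \eqref{eq-rep} with the $A_i$ held fixed gives $\tau_vP\equiv\sum A_i\dot F_i$ modulo $J_\delta$. This proves the formula for $\theta$. Each $\beta_j$ is the squared norm of a linear functional depending linearly on $v$, so it is a semipositive Hermitian form.

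By the Cauchy--Schwarz inequality, $\beta_j(v)\le K^2\sum_{d_i<d_j}\|\dot F_i^*F_j\|^2$. Summing over an $\omega$-orthonormal basis, and using \eqref{eq-euler} and Lemma \ref{lem-deg}, we get
\[
\tr T\le K^2\sum_{d_i<d_j}\frac{a_{d_j}}{a_{d_i}}\binom{d_j}{d_i}\le CmK^2.\qedhere
\]
\end{proof}

The function $K$ can be unbounded when $c\ge3$, so we need to control it on average.

\begin{lemma}\label{lem-moment}
For large $m$ we have $\EE[K^4]\le m^C$.
\end{lemma}

\begin{proof}
For a tuple $\Phi$ of forms of degrees $\bd$, consider the maps $(B_i)\mapsto\sum_{i\le r}B_i\Phi_i$, for $r\le c$, in all degrees at most $e$. Let $k(\Phi)$ be the maximum of $1$ and the inverses of their nonzero singular values. Put $R=1+\sum\|\Phi_i\|$. To express $P\in J_\delta$ in a reduced basis, first express it in the $\Phi_i$ of lower degree, and then express these in the reduced basis. By induction on $\delta$ this gives $K\le(CR\,k(\Phi))^C$.

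Choose a set of $c$ variables, and let $\Phi^0$ be obtained by setting the other variables $x''$ equal to zero. Almost surely $\Phi^0$ is a regular sequence. The number $k(\Phi^0)$ can be computed in the ring of the $c$ chosen variables, since $S$ is the orthogonal sum of the multiples of this ring by the monomials in $x''$.

Filter $S$ by the order in $x''$. For a form $P=\sum_{i\le r}B_i\Phi_i$, the part of lowest order lies in $(\Phi^0_1,\dots,\Phi^0_r)$. Indeed, a cancellation among the terms of lowest order is a combination of Koszul relations between the $\Phi_i^0$. Subtracting the same combination for the $\Phi_i$ raises the order of the $B_i$, and we may repeat this until there is no cancellation. Consequently we can raise the order of $P$ by subtracting some $\sum_{i\le r}B_i'\Phi_i$ with $\|B_i'\|\le k(\Phi^0)\|P\|$. After at most $e+1$ such steps nothing is left. So $k(\Phi)\le(CR\,k(\Phi^0))^C$, and hence
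\[
K\le\bigl(CR\,k(\Phi^0)\bigr)^C .
\]

The tuple $\Phi^0$ is a standard Gaussian vector in a space independent of $m$. For each of the maps defining $k(\Phi^0)$, choose a minor of the generic rank which is not identically zero, and let $\Theta$ be the product of these minors. Then $k(\Phi^0)\le C(1+\|\Phi^0\|)^C/|\Theta(\Phi^0)|$. A fixed nonzero polynomial in a Gaussian vector satisfies $\Prob(|\Theta|<t)\le Ct^\eta$ (see \cite{CW01}). Hence $\Prob(k(\Phi^0)>t)\le Ct^{-\eta}$.

There are $\lfloor m/c\rfloor$ disjoint sets of $c$ variables, and they give independent copies of $\Phi^0$. Any fixed moment of the minimum of the corresponding numbers $k(\Phi^0)$ is therefore bounded for large $m$. Any fixed moment of $R$ is bounded by a power of $m$, and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

We next single out a set of ideals on which $\theta$ will be positive.

\begin{definition}\label{def-typical}
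Put $t_3=t_4=m^{-3/8}$, and $t_\delta=m^{-11/8}$ for $\delta\ge5$. An ideal is \emph{typical} if it has a reduced basis with the following properties.
\begin{enumerate}
\item[(a)] For all $i$ and $0<s<d_i$, we have $\nu_s(F_i)^2\le m^{1/4-\min(s,\,d_i-s)}$.
\item[(b)] If $d_i=d_j=\delta\ge3$ and $\ell,\ell'$ are linear forms of norm one, then
\[
\|\ell^*F_i\|^2\le\frac{\delta+t_\delta}m,\qquad\text{and}\qquad|\langle\ell^*F_i,\ell'^*F_j\rangle|\le\frac{t_\delta}m\quad\text{if }i\ne j.
\]
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem-prob}
For large $m$, an ideal fails to be typical with probability at most $\exp(-\eta m^{5/4})$.
\end{lemma}

\begin{proof}
Fix $\delta\in D$ and condition on the generators of lower degree. For each unit vector $z\in\CC^{q_\delta}$, the form $F_z=\sum_{d_i=\delta}z_iF_i$ is uniform on the unit sphere of $J_\delta^\perp$. This space has dimension $N_\delta=(1-O(m^{-2}))\dim S_\delta$, which is of order $m^\delta$. We use the fact that the unit sphere of $\CC^k$ has a $\frac14$-net with at most $9^{2k}$ points. The norm of a bilinear or Hermitian form is at most twice its maximum on such nets \cite[\S4.2, \S4.4]{Ver18}.

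For fixed unit vectors $A\in S_s$ and $B\in S_{\delta-s}$ we have $\|AB\|\le C$, so
\[
\Prob\bigl(|\langle AB,F_i\rangle|^2>u\bigr)\le\exp(-\eta m^\delta u).
\]
Put $r=\max(s,\delta-s)\ge1$ and $u=\frac14m^{1/4+r-\delta}$. The right side is then $\exp(-\eta m^{r+1/4})$, while the nets contain $\exp(O(m^r))$ pairs $(A,B)$. This gives the required bound for (a).

Now let $\delta\ge3$. For a unit linear form $\ell$, the Hermitian form $\|\ell^*F\|^2$ on $S_\delta$ has norm $\delta$, rank $\dim S_{\delta-1}$, and trace $\frac\delta m\dim S_\delta$. Let $\lambda_k$ be the eigenvalues of its restriction to $J_\delta^\perp$, and let $M(\ell)$ be their average. Then
\[
0\le\lambda_k\le\delta,\qquad\sum\lambda_k^2=O(m^{\delta-1}),\qquad M(\ell)\le\frac{\delta+O(m^{-2})}m .
\]
Put $E(\ell,z)=\|\ell^*F_z\|^2-M(\ell)|z|^2$, and let $0<t\le1$. Represent $F_z$ as $g/\|g\|$ with $g$ a standard Gaussian vector. The event $E(\ell,z)>t/m$ becomes
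\[
\sum_k\bigl(\lambda_k-M(\ell)-t/m\bigr)|g_k|^2>0 .
\]
This sum has mean $-N_\delta t/m$. Its coefficients are bounded, and their squares add up to $O(m^{\delta-1})$. Bernstein's inequality \cite[\S2.8]{Ver18}, applied to this event and to the opposite deviation, gives
\[
\Prob\bigl(|E(\ell,z)|>t/m\bigr)\le2\exp(-\eta t^2m^{\delta-1}).
\]

Take $t=t_\delta/8$, and note that $t_\delta^2m^{\delta-1}\ge m^{5/4}$. The function $E$ is a Hermitian form in each of $\ell$ and $z$, and the nets contain $\exp(O(m))$ pairs $(\ell,z)$. So outside an event of probability $\exp(-\eta m^{5/4})$, we have $|E(\ell,z)|\le t_\delta/(2m)$ for all unit $\ell$ and $z$. The first inequality of (b) follows, because $m^{-2}=o(t_\delta)$. Polarizing in $z$ gives $|\langle\ell^*F_i,\ell^*F_j\rangle|\le t_\delta/(2m)$ for $i\neq j$. Polarizing in $\ell$ costs a factor of two and gives the second inequality.
\end{proof}

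\begin{lemma}\label{lem-pos}
Suppose that $(d_{c-1},d_c)$ is neither $(2,3)$ nor $(3,4)$. For large $m$, every typical ideal satisfies $K^2\le2$ and $T\le1-\frac1{2m}$.
\end{lemma}

\begin{proof}
Call an index $i$ \emph{near} if $d_i=e-1$, and \emph{far} if $d_i\le e-2$. Given $P\in J_\delta$, choose the expression \eqref{eq-rep} which minimizes $\sum\|A_i\|^2$. The tuple $(A_i)$ then lies in the image of the adjoint of the multiplication map, so $A_i=F_i^*Q$ for a single form $Q$. We expand $\|P\|^2=\sum_{i,j}\langle F_iA_i,F_jA_j\rangle$ by \eqref{eq-leib}.

For $i=j$ all terms are nonnegative, and those with $|\alpha|=d_i$ add up to $\|A_i\|^2$. Suppose that $i\ne j$, say with $d_i\le d_j$. The term $\alpha=0$ equals $\|F_i^*F_j^*Q\|^2\ge0$. The terms with $|\alpha|=d_i$ add up to $\langle A_i,(F_i^*F_j)A_j\rangle=0$. For $0<s<d_i$, the Cauchy--Schwarz inequality and \eqref{eq-contr} bound the sum of the terms with $|\alpha|=s$ by $C\nu_s(F_i)\nu_s(F_j)\|A_i\|\|A_j\|$. By (a),
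\begin{equation}\label{eq-cross}
\operatorname{Re}\langle F_iA_i,F_jA_j\rangle\ge-Cm^{-3/4}\|A_i\|\|A_j\|.
\end{equation}
If $i\neq j$ are both near, then $A_i$ and $A_j$ are linear. Applying \eqref{eq-leib} with the roles of the factors exchanged gives $\langle F_iA_i,F_jA_j\rangle=\langle A_j^*F_i,A_i^*F_j\rangle$. When $e\ge4$, this is $o(1/m)\|A_i\|\|A_j\|$ by (b). If one of the two indices is far, say $j$, we bound the right side of \eqref{eq-cross} using
\[
Cm^{-3/4}\|A_i\|\|A_j\|\le\tfrac1{8c}\|A_j\|^2+O(m^{-3/2})\|A_i\|^2.
\]
Altogether,
\begin{equation}\label{eq-division}
\|P\|^2\ge\kappa\sum_{i\text{ near}}\|A_i\|^2+\frac12\sum_{i\text{ far}}\|A_i\|^2,
\end{equation}
where $\kappa=1-o(1)$ in all cases, and $\kappa=1-o(1/m)$ if $e\ge4$. In particular $K^2\le2$. By \eqref{eq-division} and the Cauchy--Schwarz inequality,
\[
\sum_ja_{d_j}\beta_j(v)\le\sum_{i\text{ near}}\frac{a_e}\kappa\sum_{d_j=e}\|\dot F_i^*F_j\|^2
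+\sum_{i\text{ far}}\ \sum_{d_j>d_i}2a_{d_j}\|\dot F_i^*F_j\|^2 .
\]
We compare the contribution of each $i$ with the term $a_{d_i}\|\dot F_i\|^2$ of $\omega(v)$.

Let $i$ be far. If $d_j<e$, then $a_{d_j}/a_{d_i}=O(1)$ and $\nu_{d_i}(F_j)^2\le m^{-3/4}$. If $d_j=e$, then $a_e/a_{d_i}=O(m)$, and $\nu_{d_i}(F_j)^2\le m^{-7/4}$ because $2\le d_i\le e-2$. So the contribution of $i$ is $O(m^{-3/4})\,a_{d_i}\|\dot F_i\|^2$.

Let $i$ be near. For linear forms $\ell_j$ indexed by the $j$ with $d_j=e$, condition (b) gives
\[
\Bigl|\sum_j\langle\ell_j,\dot F_i^*F_j\rangle\Bigr|^2\le\|\dot F_i\|^2\,\Bigl\|\sum_j\ell_j^*F_j\Bigr\|^2\le\|\dot F_i\|^2\,\frac{e+qt_e}m\sum_j\|\ell_j\|^2 .
\]
So the contribution of $i$ is at most $\lambda\,a_{e-1}\|\dot F_i\|^2$, where
\[
\lambda=\frac{a_e}{a_{e-1}}\cdot\frac{e+qt_e}{\kappa m}.
\]
If $q\ge2$, then $\lambda\to1/q$ by Lemma \ref{lem-deg}. If $q=1$, then $(d_{c-1},d_c)=(e-1,e)$, so $e\ge5$ by hypothesis. Both $t_e$ and $1-\kappa$ are then $o(1/m)$, and Lemma \ref{lem-deg} gives $\lambda\le1-1/m+o(1/m)$.
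\end{proof}

It remains to weigh the typical ideals against the others in the Morse integral.

\begin{theorem}\label{thm-morse}
If $(d_{c-1},d_c)$ is neither $(2,3)$ nor $(3,4)$, then $L$ is big for all sufficiently large $n$.
\end{theorem}

\begin{proof}
The metric of Lemma \ref{lem-curv} is smooth on $\overline\cH$, and the complement of $\cH$ has measure zero. The integral in Lemma \ref{lem-big}(1) is therefore a positive multiple of
\[
\mathcal{I}=\EE\bigl[\det(1-T)\,\mathbf{1}_{\cH(\le1)}\bigr].
\]
By concavity of the logarithm, $\log(1-\lambda)\ge-2\lambda\log(2m)$ for $0\le\lambda\le1-\frac1{2m}$. At a typical ideal, Lemmas \ref{lem-curv} and \ref{lem-pos} show that $\theta$ is positive and that
\[
\det(1-T)\ge\exp\bigl(-2\log(2m)\tr T\bigr)\ge\exp(-Cm\log m).
\]
Wherever the integrand is negative, the ideal is not typical, one eigenvalue of $T$ exceeds $1$, and all the others lie in $[0,1)$. At such a point $|\det(1-T)|\le\tr T\le CmK^2$. Lemmas \ref{lem-moment} and \ref{lem-prob} and the Cauchy--Schwarz inequality now give
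\[
\mathcal{I}\ge\tfrac12\exp(-Cm\log m)-m^C\exp(-\eta m^{5/4}).
\]
This is positive for large $m$, so $L$ is big.
\end{proof}

\begin{remark}
The variety $P^n_{d,e}$ and the bundle $\cO(a_d,a_e)$ are defined over $\mathbb{Z}$. Over every field the class of $\Delta$ is a positive multiple of this bundle \cite[Th\'eor\`eme 1.3]{Ben12}. Bigness specializes by semicontinuity, so the three questions of Benoist have negative answers over every field, with the same bound on $n$.
\end{remark}

\section{Small dimension}
\label{sec-small}

The picture changes if $n$ is fixed and the last degree grows. Let $c=n+1$, so that $\Disc$ is the resultant $\Res$. Call a nonzero polynomial $\Psi(F_1,\dots,F_n,G)$ \emph{admissible} if it is homogeneous in each of its arguments and depends on $G\in S_e$ only modulo $F_1,\dots,F_n$. Write $(b_1,\dots,b_n,b)$ for its multidegree. The resultant is admissible, and it satisfies $d_ib_i=eb$ for all $i$. We show that its zero locus is swept out by curves on which it has negative degree. This is the usual criterion for a divisor to be rigid and extremal (see \cite[Lemma 4.1]{CC14}).

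\begin{theorem}\label{thm-res}
Suppose that $e\ge2d_1\cdots d_n(d_1+\dots+d_n)$. If $\Psi$ is admissible, has $b>0$, and is not divisible by $\Res$, then $d_ib_i>eb$ for all $i\le n$.

Consequently the multidegree of $\Res$ spans an extremal ray of the cone generated by the multidegrees of admissible polynomials. The only admissible polynomials on this ray are the scalar multiples of powers of $\Res$, and every regular function on $U^n_\bd$ is constant.
\end{theorem}

\begin{proof}
Fix $i$, and write $d=d_i$ and $\Sigma=d_1+\dots+d_n$. Choose a general point $(F_1,\dots,F_n,G)$ of the irreducible hypersurface $\Res=0$, so that $\Psi$ does not vanish there. The $F_j$ with $j\neq i$ cut out a smooth connected curve $\Gamma$, of some degree $\gamma$, with $\deg K_\Gamma=\gamma(\Sigma-d-n-1)$. The form $F_i$ cuts out $\gamma d$ distinct points on $\Gamma$, and $G$ vanishes at one of them, say $p$.

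Choose $F'\in S_d$ vanishing at $p$ and at none of the other points. The pencil $F_i+tF'$ defines a map $\pi\colon\Gamma\to\PP^1$ of degree $\gamma d-1$. It also defines a divisor $X\subset\Gamma\times\PP^1$, which is the sum of $\{p\}\times\PP^1$ and the graph of $\pi$. Let $\mathcal{Q}$ be the direct image of $\cO_X(e)$ on $\PP^1$. Each fiber of $X$ is a complete intersection of length $\gamma d\le e+1$. So the corresponding fiber of $\mathcal{Q}$ is the quotient of $S_e$ by the multiples of its equations. Hence $\Psi$ induces a homogeneous polynomial map $\mathcal{Q}\to\cO_{\PP^1}(b_i)$ of degree $b$. The sections of $\cO_X(e)$ which vanish along $\{p\}\times\PP^1$ form the subsheaf $\pi_*\cO_\Gamma(e)(-p)$ of $\mathcal{Q}$.

Put $k=\lfloor e/d\rfloor+1$ and $\mathcal{M}=\cO_\Gamma(e)(-p)\otimes\pi^*\cO(-k)$. By hypothesis $k>2\gamma\Sigma$, so
\[
\deg\bigl(\mathcal{M}\otimes\pi^*\cO(-1)\bigr)=k-\gamma\bigl((k+1)d-e\bigr)\ge k-2\gamma d>\deg K_\Gamma .
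\]
Therefore $\mathcal{M}$ has a section with any prescribed values on $\pi^{-1}(0)$. This gives a section of $\mathcal{Q}(-k)$ whose value at $t=0$ is the class of $G$. Applying $\Psi$ yields a nonzero section of $\cO_{\PP^1}(b_i-kb)$, and so $b_i\ge kb>eb/d$.

Every admissible polynomial is a power of $\Res$ times an admissible polynomial prime to $\Res$. It follows that the linear function $\sum_{i\le n}(d_ib_i-eb)$ is nonnegative on admissible polynomials, and vanishes only on scalar multiples of powers of $\Res$. Finally, a regular function on $U^n_\bd$ has the form $\Psi/\Res^r$, with $\Psi$ zero or admissible of the same multidegree as $\Res^r$. It is therefore constant.
\end{proof}

Thus the discriminant of a single multidegree can be rigid for $n=c-1$ and big for large $n$. We do not know where the transition occurs, and we have not made the bound on $n$ explicit. In particular, our results do not decide whether there are nonisotrivial complete families of smooth complex space curves.

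Two further cases remain open here. The first consists of the multidegrees with $c\ge3$ that end in $(2,3)$ or $(3,4)$. For these, the margin $1/m$ in Lemma \ref{lem-pos} is smaller than the error $t_e$. The second is the proper closed subset in the main theorem. A positive Morse integral produces sections of powers of $L$ but does not locate their common zeros, so we do not know whether $U^n_\bd$ contains any complete curve when $n$ is large and the degrees are not all equal.

\begin{thebibliography}{Dem85}

\bibitem[BD95]{BD95}
Bernard Beauzamy and J\'er\^ome D\'egot, \emph{Differential identities}, Trans. Amer. Math. Soc. \textbf{347} (1995), 2607--2619.

\bibitem[Ben12]{Ben12}
Olivier Benoist, \emph{Degr\'es d'homog\'en\'eit\'e de l'ensemble des intersections compl\`etes singuli\`eres}, Ann. Inst. Fourier \textbf{62} (2012), no.~3, 1189--1214.

\bibitem[Ben14]{Ben14}
Olivier Benoist, \emph{Quelques espaces de modules d'intersections compl\`etes lisses qui sont quasi-projectifs}, J. Eur. Math. Soc. \textbf{16} (2014), 1749--1774.

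\bibitem[Ben26]{Ben26}
Olivier Benoist, \emph{The resultant divisor is negative}, preprint (2026), arXiv:2601.11474.

\bibitem[CC14]{CC14}
Dawei Chen and Izzet Coskun, \emph{Extremal effective divisors on $\overline{\mathcal{M}}_{1,n}$}, Math. Ann. \textbf{359} (2014), 891--908.

\bibitem[CR85]{CR85}
Mei-Chu Chang and Ziv Ran, \emph{Closed families of smooth space curves}, Duke Math. J. \textbf{52} (1985), 707--713.

\bibitem[CW01]{CW01}
Anthony Carbery and James Wright, \emph{Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb{R}^n$}, Math. Res. Lett. \textbf{8} (2001), 233--248.

\bibitem[Dem85]{Dem85}
Jean-Pierre Demailly, \emph{Champs magn\'etiques et in\'egalit\'es de Morse pour la $d''$-cohomologie}, Ann. Inst. Fourier \textbf{35} (1985), no.~4, 189--229.

\bibitem[Dem11]{Dem11}
Jean-Pierre Demailly, \emph{Holomorphic Morse inequalities and the Green--Griffiths--Lang conjecture}, Pure Appl. Math. Q. \textbf{7} (2011), 1165--1207.

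\bibitem[HM98]{HM98}
Joe Harris and Ian Morrison, \emph{Moduli of curves}, Graduate Texts in Mathematics, vol.~187, Springer, 1998.

\bibitem[Laz04]{Laz04}
Robert Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[Rez93]{Rez93}
Bruce Reznick, \emph{An inequality for products of polynomials}, Proc. Amer. Math. Soc. \textbf{117} (1993), 1063--1073.

\bibitem[Ver18]{Ver18}
Roman Vershynin, \emph{High-dimensional probability}, Cambridge University Press, 2018.

\end{thebibliography}
\end{document}
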